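\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lem}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\newtheorem{Corol}[Theor]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theor]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\allowdisplaybreaks

\title{Almost parametric inference on the global attractor of the two-dimensional Navier--Stokes equations}
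\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional Navier--Stokes equations with an arbitrary steady $L^2$ force and periodic or no-slip boundary conditions. We prove that a reverse Poincar\'e inequality holds on the global attractor $\At$ up to the cube root of a logarithm. As a consequence, an initial condition in $\At$ can be estimated from $N$ noisy point values of the flow at one later time at the rate $N^{-1/2}\exp(C(\log N)^{2/3})$. This is the parametric rate conjectured by Konen and Nickl, up to a factor $N^{o(1)}$. The proof applies to every bilinear term that shares the energy identity and the H\"older estimates of the convection term, and in this class the rate is optimal. It is attained, with a single-mode force, by arbitrarily small perturbations of the Navier--Stokes nonlinearity.
\end{abstract}

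\section{Introduction}

Let $\Omega$ be either the torus $\T^2=(\R/2\pi\Z)^2$ or a bounded smooth domain in $\R^2$. The velocity of a viscous incompressible fluid in $\Omega$, driven by a steady force $f$ and started from an unknown state $\theta$, solves the Navier--Stokes equations
\begin{equation}\label{NS}
\frac{\partial u}{\partial t}-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u(0)=\theta .
\end{equation}
We require $u$ to have mean zero in the first case and to vanish on $\partial\Omega$ in the second. The viscosity has been scaled into $f$, which may be arbitrarily large.

Write $H\subset L^2(\Omega;\R^2)$ for the usual space of solenoidal fields, $\|\cdot\|$ for its norm and $\mathbb P$ for the projection onto it. The Stokes operator $A=-\mathbb P\Delta$ has orthonormal eigenfunctions $e_j$ with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. We let $P_n$ be the projection onto the first $n$ eigenfunctions, $Q_n=I-P_n$, and $V=D(A^{1/2})$. For $f\in H$, equation (\ref{NS}) reads
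\begin{equation}\label{pde}
\frac{du}{dt}+Au+B(u,u)=f,\qquad u(0)=\theta,
\end{equation}
with $B$ equal to $B_0(u,v)=\mathbb P[(u\cdot\nabla)v]$. More generally, we call a bilinear map $B:D(A)\times D(A)\to H$ \emph{admissible} if, for some constant $b$,
\begin{equation}\label{adm}
\ps{B(u,v)}{v}=0,\qquad |\ps{B(u,v)}{w}|\le b\,\|u\|_{L^p}\|\nabla v\|_{L^q}\|w\|_{L^r}
\end{equation}
for all $u,v,w\in D(A)$ and all $p,q,r\in[1,\infty]$ with $1/p+1/q+1/r=1$. The least such $b$ is denoted by $|B|$, so that $|B_0|\le1$. For admissible $B$, equation (\ref{pde}) has a unique solution $u_\theta$ for each $\theta\in H$. It also has a compact global attractor $\At$, made up of the values of those solutions that exist and stay bounded on the whole time axis (Proposition~\ref{PropAttractor}).

\smallskip

Suppose that $\theta$ is known to belong to $\At$, and that at one fixed time $t>0$ we observe
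\begin{equation}\label{model}
Y_i=u_\theta(t,X_i)+\varepsilon_i,\qquad i=1,\dots,N,
\end{equation}
together with the $X_i$. Here the $X_i$ are uniform on $\Omega$, the $\varepsilon_i$ are standard normal in $\R^2$, and all these variables are independent. We write $P_\theta$ and $\E_\theta$ for the law of the data and the corresponding expectation. The task is to recover $\theta$ and, more generally, the states $u_\theta(\tau)$, $\tau\ge0$.

\smallskip

If $\theta$ is only known to lie in a Sobolev ball, the minimax rate is logarithmic in $N$ \cite{NT24}. Konen and Nickl \cite{KN26} discovered that knowing $\theta\in\At$ can change this completely. For a scalar reaction-diffusion equation on the two-dimensional torus they used an inertial manifold to prove the reverse Poincar\'e inequality $\|\nabla(\theta-\vartheta)\|\le C\|\theta-\vartheta\|$ on $\At$. From it they deduced Lipschitz stability of the backward problem and the rate $N^{-1/2}$, uniformly over $\At$. They conjectured that similar theorems hold for the Navier--Stokes equations.

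For (\ref{NS}) the existence of an inertial manifold is a long-standing open problem, although one was recently constructed on the sphere \cite{IKX26}. The best substitute known to us is Kukavica's inequality \cite{K07},
\begin{equation}\label{kuk}
\|\nabla(\theta-\vartheta)\|\le C\,\|\theta-\vartheta\|\Big(\log\frac{M}{\|\theta-\vartheta\|}\Big)^{1/2},\qquad \theta,\vartheta\in\At .
\end{equation}
It leads to H\"older stability with an exponent $e^{-Ct}$, and so to a small power of $1/N$ as the rate. Pinto de Moura and Robinson \cite{PR14} proved the analogue of (\ref{kuk}) for $\|A(\theta-\vartheta)\|$, with the first power of the logarithm. They asked, for a general class of equations containing (\ref{NS}), whether that power can be lowered.

\smallskip

Our first result gives the conjectured rate up to a factor $N^{o(1)}$, for every force and both boundary conditions.

\begin{Theor}\label{main}
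Let $B$ be admissible, for instance $B=B_0$, and let $f\in H$ and $t>0$. There are $\At$-valued estimators $\hat\theta_N$ based on (\ref{model}) such that, for all $N\ge3$,
\[
\sup_{\theta_0\in\At}\E_{\theta_0}\|u_{\hat\theta_N}(\tau)-u_{\theta_0}(\tau)\|^2\le\frac{C(\log N)^{2/3}}{N}\times
\begin{cases}
\exp\big(C(t-\tau)(\log N)^{2/3}\big), & 0\le\tau\le t,\\
\exp\big(C(\tau-t)\big), & \tau\ge t,
\end{cases}
\]
where $C$ depends only on $\Omega$, $\|f\|$ and $|B|$. In particular, $\theta_0$ is recovered at the rate $N^{-1/2+o(1)}$, uniformly over $\At$.
\end{Theor}

Behind this is the following description of the attractor, which requires no spectral gap.

\begin{Theor}\label{stab}
Let $B$ be admissible and $f\in H$. There are constants $c,C>0$ and $M\ge e\operatorname{diam}\At$, depending only on $\Omega$, $\|f\|$ and $|B|$, with the following properties. For distinct $\theta,\vartheta\in\At$, the difference $w(t)=u_\theta(t)-u_\vartheta(t)$ never vanishes, and with $L(t)=\log(M/\|w(t)\|)$:
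\begin{enumerate}
\item[(a)] $\|\nabla(\theta-\vartheta)\|\le C L(0)^{1/3}\|\theta-\vartheta\|$ and $\|A(\theta-\vartheta)\|\le C L(0)^{2/3}\|\theta-\vartheta\|$;
\item[(b)] $\|\theta-\vartheta\|\le\|u_\theta(t)-u_\vartheta(t)\|\exp\big(Ct\,L(t)^{2/3}\big)$ for all $t\ge0$;
\item[(c)] $L(t)^{1/3}\le L(0)^{1/3}+Ct$ for all $t\ge0$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(d)] for each $n\ge1$ there is a $1$-Lipschitz map $\Phi_n:P_nH\to Q_nH$ such that
\[
\sup_{\theta\in\At}\dist(\theta,\graph\Phi_n)\le M\exp(-c\lambda_{n+1}^{3/2}).
\]
\end{enumerate}
\end{Theor}

Part (a) lowers the powers $1/2$ and $1$ of \cite{K07,PR14} to $1/3$ and $2/3$. Part (c) says that two trajectories on $\At$ cannot merge faster than $e^{-Ct^3}$, whereas the classical argument of \cite{BT73} gives a doubly exponential bound. Part (d) improves the accuracy $\exp(-c\lambda_{n+1})$ of the approximate inertial manifolds in \cite{FMT88,PR14}.

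Our last theorem shows that these exponents, and the exponent $2/3$ in the exponential factor of Theorem~\ref{main}, are the true ones for admissible nonlinearities.

\begin{Theor}\label{sharp}
Let $\Omega=\T^2$ and $b_0>0$. There are an admissible $B$ with $|B-B_0|\le b_0$ and a force $f=(0,a_1\cos2x_1+a_2\sin2x_1)$ for which the following hold.
\begin{enumerate}
\item[(a)] For some $\theta,\vartheta\in\At$, the difference $w=u_\theta-u_\vartheta$ satisfies, as $t\to\infty$,
\[
-\frac{d}{dt}\log\|w(t)\|=t^2+O(1),\qquad \frac{\|\nabla w(t)\|^2}{\|w(t)\|^2}=t^2+O(1).
\]
\item[(b)] For no $n$ is $\At$ contained in a Lipschitz graph over $P_nH$. There is $C>0$ such that, for all $n\ge1$ and all $1$-Lipschitz $\Phi:P_nH\to Q_nH$,
\[
\sup_{\theta\in\At}\dist(\theta,\graph\Phi)\ge\exp(-C\lambda_n^{3/2}).
\]
\item[(c)] For every $t>0$ and all sufficiently large $N$, every estimator $\tilde\theta_N$ based on (\ref{model}) satisfies
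\[
\sup_{\theta_0\in\At}P_{\theta_0}\Big(\|\tilde\theta_N-\theta_0\|\ge N^{-1/2}\exp\big(t(\log N)^{2/3}\big)\Big)\ge\frac14 .
\]
\end{enumerate}
\end{Theor}

For these equations the minimax rate over $\At$ is therefore $N^{-1/2}\exp(\Theta((\log N)^{2/3}))$. The reverse Poincar\'e inequality, Lipschitz stability and the uniform parametric rate all fail.

\smallskip

The upper bounds come from complex time. By a theorem of Foias and Temam \cite{FT79}, $w$ is holomorphic and bounded in a strip, so $\log\|w\|$ is subharmonic there. The use of analyticity for lower bounds on solutions goes back at least to \cite{AN63}, but analyticity alone still permits doubly exponential decay. The gain comes from combining it with energy estimates along \emph{almost vertical} segments of the strip. These are available because the nonlinearity is of lower order than $A$.

For the lower bounds we follow the plan of Eden, Kalantarov and Zelik \cite{EKZ13} and of Kostianko and Zelik \cite{KZ18}: a few modes act as a clock that pushes the other modes to ever higher frequencies. The decay $e^{-ct^3}$ already occurs in \cite{KZ18}. The nonlinearities in those papers are assembled from cut-off functions of the state, which a quadratic equation cannot contain. We use instead an exact wave packet with linearly growing frequency, modelled on Kelvin's sheared waves and Thouless' charge pump \cite{Th83}. The point is that it can be driven by finitely many skew-symmetric operators of order at most one.

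\begin{Remark}[What remains open]
We do not decide whether the factor $N^{o(1)}$ is needed for $B=B_0$ itself, so the exact form of the conjecture of \cite{KN26} remains open. In the spirit of Tao's averaged equation \cite{Tao16}, Theorem~\ref{sharp} shows that no argument based only on (\ref{adm}) can remove that factor. Our perturbation is nonlocal, is not translation invariant, and does not conserve enstrophy. A proof of the exact conjecture would have to use some further property of $B_0$, such as one of these.
\end{Remark}

\section{Proofs of main results}

Theorem~\ref{stab} follows from Propositions~\ref{PropStep} and~\ref{PropPoincare} and Corollary~\ref{CorStab}. The corollary also gives Theorem~\ref{main}. Theorem~\ref{sharp} is then derived from the explicit solution in Proposition~\ref{PropExample}. The letters $c,C$ denote positive constants that may change from line to line.

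\medskip

We need one input from Section~\ref{SecBackground}. Let $u,v$ be solutions of (\ref{pde}) that lie in $\At$ at all real times. By Proposition~\ref{PropAnalytic}, the difference $w=u-v$ extends holomorphically, with values in the complexification of $D(A)$, to a neighbourhood of a strip $\Sigma=\{z\in\CC:|\im z|\le\delta\}$. On $\Sigma$ it satisfies
\begin{equation}\label{diff}
w'+Aw=F,\qquad \|F\|^2\le4K\|A^{1/2}w\|^2,\qquad \|w\|\le M/e .
\end{equation}
The constants $\delta\in(0,1]$, $K\ge1$ and $M$ depend only on $\Omega$, $\|f\|$ and $|B|$. Assume that $w\not\equiv0$, and put
\[
L(z)=\log\frac{M}{\|w(z)\|}\in[1,\infty],\qquad z\in\Sigma .
\]
The function $\log\|w\|$ is continuous with values in $[-\infty,\infty)$, and it is the supremum of the subharmonic functions $\log|\ps{w}{\varphi}|$ over unit vectors $\varphi$. Hence $L$ is superharmonic.

\begin{Lem}\label{LemRay}
For $s\in\R$ and $\zeta\in\Sigma$ with $\re\zeta>0$, we have $L(s+\zeta)\ge L(s)-K|\zeta|^2/\re\zeta$.
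\end{Lem}

\begin{proof}[Proof of Lemma \ref{LemRay}]
Along the segment $s+\rho\zeta$, $0\le\rho\le1$, (\ref{diff}) gives
\[
\frac12\frac{d}{d\rho}\|w\|^2=\re\ps{\zeta w'}{w}\le-\re\zeta\,\|A^{1/2}w\|^2+2\sqrt K|\zeta|\,\|A^{1/2}w\|\,\|w\|\le\frac{K|\zeta|^2}{\re\zeta}\|w\|^2 .
\]
The claim follows from Gronwall's inequality.
\end{proof}

The next proposition is the main step. We compare $L$ with the harmonic function $\re e^{\epsilon z}$, which is smaller on the edges of the strip than on the real axis by the factor $\cos(\epsilon\delta)$. Lemma~\ref{LemRay}, applied with $\re\zeta$ of order $\epsilon$, shows that $L$ loses less than this once it exceeds a multiple of $\epsilon^{-3}$. This threshold produces the exponent $2/3$.

\begin{Prop}\label{PropStep}
There is $C=C(K,\delta)$ such that, for every $s\in\R$ with $w(s)\neq0$,
\[
L(s+1)\le L(s)+CL(s)^{2/3}.
\]
In particular, $w$ has no real zeros.
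\end{Prop}

\begin{proof}[Proof of Proposition \ref{PropStep}]
By translation it suffices to compare $L(1)$ with $L(0)<\infty$. For $\epsilon\in(0,1]$ set
\[
a=\frac{\epsilon\delta^2}{8},\qquad \Lambda=\frac{128K}{\epsilon^3\delta^4},\qquad\text{so that}\qquad \epsilon a=\frac{2K}{a\Lambda}=\frac{\epsilon^2\delta^2}{8}.
\]
Let $G=L+\Lambda$ and
\[
m=\inf_{s\le2}e^{-\epsilon s}G(s).
\]
Then $0<e^{-2}\Lambda\le m\le G(0)<\infty$. We bound $G$ from below on the boundary of the half-strip $\Sigma\cap\{\re z\le2\}$, on which $\re e^{\epsilon z}>0$.

First let $z=s\pm i\delta$ with $s\le2$. Apply Lemma~\ref{LemRay} at the point $s-a$ with $\zeta=a\pm i\delta$. Since $|\zeta|^2\le2$ and $G\ge\Lambda$,
\[
G(z)\ge G(s-a)-\frac{2K}{a}\ge\Big(1-\frac{2K}{a\Lambda}\Big)G(s-a)\ge\Big(1-\frac{\epsilon^2\delta^2}{8}\Big)e^{-\epsilon a}\,me^{\epsilon s}\ge\Big(1-\frac{\epsilon^2\delta^2}{4}\Big)me^{\epsilon s}.
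\]
Thus $G(z)\ge\varrho\, m\re e^{\epsilon z}$, where
\[
\varrho=\frac{1-\epsilon^2\delta^2/4}{\cos(\epsilon\delta)}>1,
\]
because $\cos x<1-x^2/4$ for $0<x\le1$.

Next let $\re z=2$. Lemma~\ref{LemRay} at the point $1$ gives
\[
G(z)\ge G(1)-2K\ge m_1\re e^{\epsilon z},\qquad m_1=e^{-2\epsilon}(G(1)-2K)\in(0,\infty].
\]

The superharmonic function $G(z)-\min(\varrho m,m_1)\re e^{\epsilon z}$ is therefore nonnegative on the boundary of the half-strip. It is also positive when $\re z$ is sufficiently negative, since $G\ge\Lambda$. By the minimum principle on long rectangles, it is nonnegative in the whole half-strip. Restricting to the real axis gives $m\ge\min(\varrho m,m_1)$. As $\varrho m>m$, we conclude that $m_1\le m\le G(0)$. Using $e^{2\epsilon}-1\le7\epsilon$, we obtain
\[
L(1)-L(0)\le2K+(e^{2\epsilon}-1)G(0)\le2K+7\epsilon L(0)+896K\delta^{-4}\epsilon^{-2}.
\]
The choice $\epsilon=L(0)^{-1/3}$ proves the inequality.

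Finally, $w(s_0)\ne0$ for some real $s_0$, and hence $w(s_0+j)\neq0$ for all integers $j\ge0$. By Lemma~\ref{LemRay}, a real zero would force $w$ to vanish at all later real times. So there is none.
\end{proof}

We now turn this bound over a unit time step into pointwise bounds for the Dirichlet quotient $\phi(s)=\|A^{1/2}w(s)\|^2/\|w(s)\|^2$.

\begin{Prop}\label{PropPoincare}
There is $C_1=C_1(K,\delta)$ such that, on the real axis,
\[
\phi\le C_1L^{2/3},\qquad L'\le C_1L^{2/3},\qquad \|Aw\|\le C_1L^{2/3}\|w\| .
\]
\end{Prop}

\begin{proof}[Proof of Proposition \ref{PropPoincare}]
It is enough to prove the bounds at time $0$. Since $(A-\phi)w$ is orthogonal to $w$, the computation of Bardos and Tartar \cite{BT73} gives
\[
\frac12\phi'=\frac{-\|(A-\phi)w\|^2+\ps{F}{(A-\phi)w}}{\|w\|^2}\le\frac{\|F\|^2}{4\|w\|^2}\le K\phi .
\]
Hence $\phi\ge e^{-2K}\phi(0)$ on $[-1,0]$. Also $L'=\phi-\ps{F}{w}/\|w\|^2$, so that
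\begin{equation}\label{Lprime}
|L'-\phi|\le2\sqrt{K\phi}\le\tfrac12\phi+2K .
\end{equation}
Integrate over $[-1,0]$, then use Proposition~\ref{PropStep} and Lemma~\ref{LemRay}:
\[
\tfrac12e^{-2K}\phi(0)-2K\le L(0)-L(-1)\le CL(-1)^{2/3}\le C(L(0)+K)^{2/3}.
\]
As $L\ge1$, this is the first bound. The second follows from (\ref{Lprime}).

For the third, let $\rho=\delta L(0)^{-2/3}\le\delta$. On $[-2\rho,0]$ we have $L\le L(0)+2K$ by Lemma~\ref{LemRay}, so the second bound gives $\|w(-2\rho)\|\le C\|w(0)\|$. If $|z|=\rho$, then $\zeta=z+2\rho$ satisfies $\re\zeta\ge\rho$ and $|\zeta|\le3\rho$. Another application of Lemma~\ref{LemRay} yields
\[
\|w(z)\|\le e^{9K\rho}\|w(-2\rho)\|\le C\|w(0)\| .
\]
Cauchy's estimate now gives $\|w'(0)\|\le CL(0)^{2/3}\|w(0)\|$. We conclude by means of $\|Aw\|\le\|w'\|+2\sqrt{K\phi}\,\|w\|$.
\end{proof}

\begin{Corol}\label{CorStab}
Let $\theta,\vartheta\in\At$, $w=u_\theta-u_\vartheta$, $0<\eta<M$ and $\ell=\log(M/\eta)$.
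\begin{enumerate}
\item[(i)] For $0\le\tau\le t$, we have $\|w(\tau)\|\le\max(\eta,\|w(t)\|)\exp\big(C_1(t-\tau)\ell^{2/3}\big)$.
\item[(ii)] If $\|\theta-\vartheta\|\ge\eta$ and $\lambda_{n+1}\ge2C_1\ell^{2/3}$, then $\|Q_n(\theta-\vartheta)\|\le\|P_n(\theta-\vartheta)\|$.
\end{enumerate}
\end{Corol}

\begin{proof}[Proof of Corollary \ref{CorStab}]
Both trajectories extend to all real times within $\At$, so Proposition~\ref{PropPoincare} applies whenever $\theta\ne\vartheta$.

(i) We may assume that $\|w(\tau)\|>\eta$. Let $t'\le t$ be maximal such that $\|w\|\ge\eta$ on $[\tau,t']$. Then either $t'=t$ or $\|w(t')\|=\eta$. On $[\tau,t']$ we have $L'\le C_1\ell^{2/3}$, and it remains to integrate.

(ii) We have
\[
\lambda_{n+1}\|Q_nw(0)\|^2\le\phi(0)\|w(0)\|^2\le C_1\ell^{2/3}\|w(0)\|^2\le\tfrac12\lambda_{n+1}\|w(0)\|^2,
\]
which is equivalent to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
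That $w$ never vanishes is part of Proposition~\ref{PropStep}. Since $\|\nabla w\|=\|A^{1/2}w\|$, part (a) is contained in Proposition~\ref{PropPoincare}. The same proposition gives $(L^{1/3})'\le C_1/3$, and hence (c). Part (b) is Corollary~\ref{CorStab}(i) with $\tau=0$ and $\eta=\|w(t)\|$.

For (d) we use a maximal subset of $\At$, much as in \cite{FMT88,PR14}. Let $\eta=M\exp(-(\lambda_{n+1}/(2C_1))^{3/2})$, and let $X\subset\At$ be a maximal set whose points are at mutual distance at least $\eta$. By Corollary~\ref{CorStab}(ii), $X$ is the graph of a $1$-Lipschitz map $P_nX\to Q_nH$. Kirszbraun's theorem extends this map to $P_nH$ with the same constant. By maximality, each point of $\At$ is within $\eta$ of $X$.
\end{proof}

The estimator is the minimum distance estimator of \cite{KN26}, except that the number of modes now grows slowly with $N$.

\begin{proof}[Proof of Theorem \ref{main}]
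Take $\eta=M/N$, so that $\ell=\log N\ge1$. Let $n\ge1$ be minimal with $\lambda_{n+1}\ge2C_1\ell^{2/3}$. Comparison with the Laplacian through the min-max principle gives $\lambda_j\ge cj$, whence $n\le C(\log N)^{2/3}$. The statistic
\[
\hat u=\sum_{j=1}^n\Big(\frac{|\Omega|}{N}\sum_{i=1}^NY_i\cdot e_j(X_i)\Big)e_j
\]
is unbiased for $P_nu_{\theta_0}(t)$. Let $U$ be a bound for $\At$ in $L^\infty$ (Proposition~\ref{PropAnalytic}). The error $R=\|\hat u-P_nu_{\theta_0}(t)\|$ then satisfies
\[
\E_{\theta_0}R^2\le\frac{|\Omega|^2}{N}\sum_{j=1}^n\E_{\theta_0}\big(Y_1\cdot e_j(X_1)\big)^2\le\frac{|\Omega|(U^2+1)\,n}{N}.
\]

Fix a dense sequence in $\At$. Let $\hat\theta_N$ be its first term at which the continuous function $\theta\mapsto\|\hat u-P_nu_\theta(t)\|$ is within $\eta$ of its infimum over $\At$. This choice is measurable. For $w=u_{\hat\theta_N}-u_{\theta_0}$, the triangle inequality gives $\|P_nw(t)\|\le2R+\eta$. By Corollary~\ref{CorStab}(ii), applied to the two states at time $t$, either $\|w(t)\|<\eta$ or $\|w(t)\|\le\sqrt2\|P_nw(t)\|$. Therefore
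\[
\E_{\theta_0}\max(\eta,\|w(t)\|)^2\le2\,\E_{\theta_0}(2R+\eta)^2\le\frac{C(\log N)^{2/3}}{N}.
\]
For $\tau\le t$ the theorem follows from Corollary~\ref{CorStab}(i). For $\tau\ge t$ it follows from the bound $\|w(\tau)\|\le e^{K(\tau-t)}\|w(t)\|$ of Lemma~\ref{LemRay}.
\end{proof}

\medskip

We turn to the lower bounds, beginning with the wave packet. Put $h=\pi/16$, $J=(-h,3h)$ and $\mathcal D=-d^2/dx^2$. We regard $L^2(J;\CC^2)$ as a real Hilbert space.

\begin{Lem}\label{LemPacket}
There are $\kappa>0$, $\chi\in C_c^\infty(J;\R^2)$ and linear operators $\mathcal K_0,\dots,\mathcal K_3$ with the following properties. Each $\mathcal K_j$ is bounded from $W^{1,q}(J;\CC^2)$ to $L^q(J;\CC^2)$, uniformly in $q\in[1,\infty]$, and $\ps{\mathcal K_j\psi}{\psi}=0$ for $\psi\in H^2(J;\CC^2)$. For every $k\in\R$, the function $g_k(x)=h^{-1/2}e^{ikx}\chi(x)$ has norm one and satisfies
\begin{equation}\label{packet}
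\big(\mathcal D+\mathcal K_0+\cos(hk)\mathcal K_1+\sin(hk)\mathcal K_2\big)g_k=(k^2+\kappa^2)g_k,\qquad \partial_kg_k=-\mathcal K_3g_k .
\end{equation}
In particular, $\|g_k'\|^2=k^2+\kappa^2$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{LemPacket}]
Choose a smooth function $\alpha_0$ equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[h,\infty)$, and let $\alpha(x)=\alpha_0(x)+\alpha_0(x-h)$. Fix $\kappa>\max|\alpha'|$, let $\beta$ be a primitive of $(\kappa^2-\alpha'^2)^{1/2}$, and set
\[
\chi=\sin\alpha\,(\cos\beta,\sin\beta).
\]
This function is smooth and vanishes outside $(0,2h)$. We have $|\chi|^2=\sin^2\alpha$ and $|\chi'|^2=\alpha'^2\cos^2\alpha+\beta'^2\sin^2\alpha$. For $x\in[0,h]$, passing from $x$ to $x+h$ increases $\alpha$ by $\pi/2$ and leaves $\alpha'$ and $\beta'$ unchanged. Hence, for all $x\in\R$,
\begin{equation}\label{partition}
\sum_{m\in\Z}|\chi(x+mh)|^2=1,\qquad \sum_{m\in\Z}|\chi'(x+mh)|^2=\kappa^2 .
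\end{equation}
The first identity is the window condition of \cite{DGM86}, and it gives $\|g_k\|=1$. Differentiating it twice and using the second, we find
\begin{equation}\label{partition2}
\sum_{m\in\Z}(\chi\cdot\chi')(x+mh)=0,\qquad \sum_{m\in\Z}(\chi\cdot\chi'')(x+mh)=-\kappa^2 .
\end{equation}

For $m\in\Z$ define the matrix $W_m(x)=\chi(x)\chi(x+mh)^{\mathsf T}$ and the operator
\[
(T_m\psi)(x)=W_m(x)\psi(x+mh).
\]
Then $T_m=0$ for $|m|\ge2$, and $T_m^*=T_{-m}$. The function $T_m\psi$ is supported in $[0,2h]$ and depends only on the values of $\psi$ there. Let
\[
\Pi_k=\sum_me^{-imhk}T_m=S_0+\cos(hk)S_1+\sin(hk)S_2,
\]
where $S_0=T_0$, $S_1=T_1+T_{-1}$ and $S_2=i(T_{-1}-T_1)$ are symmetric. We have $\mathcal Dg_k=h^{-1/2}e^{ikx}(k^2\chi-2ik\chi'-\chi'')$. The phase $e^{-imhk}$ cancels the one produced by translating $e^{ikx}$, so (\ref{partition}) and (\ref{partition2}) give
\begin{equation}\label{proj}
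\Pi_kg_k=g_k,\qquad \Pi_k\mathcal Dg_k=(k^2+\kappa^2)g_k .
\end{equation}

Now set $\mathcal K_j=S_j\mathcal D-\mathcal DS_j$ for $j=0,1,2$, and let $\mathcal K_3$ be multiplication by $-ix$. The formula
\[
(T_m\mathcal D-\mathcal DT_m)\psi(x)=2W_m'(x)\psi'(x+mh)+W_m''(x)\psi(x+mh)
\]
gives the asserted bounds. The first three operators are commutators of symmetric operators and are therefore skew-symmetric. No boundary terms arise, because $[0,2h]$ is a compact subset of $J$. The operator $\mathcal K_3$ is clearly skew-symmetric as well. Finally, by (\ref{proj}),
\[
(\mathcal D+\Pi_k\mathcal D-\mathcal D\Pi_k)g_k=\Pi_k\mathcal Dg_k=(k^2+\kappa^2)g_k .
\]
This is the first identity in (\ref{packet}), and the second is immediate. Pairing the first with $g_k$ gives the value of $\|g_k'\|^2$.
\end{proof}

From now on $\Omega=\T^2$. We place the packet among the shear flows $(0,v(x_1))$. On these, $A$ acts as $\mathcal D$ and $B_0$ vanishes.

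A function $\psi\in L^2(J;\CC^2)$ has four real components, and $J$ has length $\pi/4$. Put the components side by side on four consecutive translates of $J$, and extend the result to a function $v$ with $v(x+\pi)=-v(x)$. Let $E\psi=(4\pi)^{-1/2}(0,v(x_1))$. Then $E:L^2(J;\CC^2)\to H$ is an isometry, and $AE\psi=E\mathcal D\psi$ for $\psi\in C_c^\infty(J;\CC^2)$.

Let $\bar u_2(x_1)$ be the average over $x_2$ of the second component of $u$. Up to a constant factor, the components of $E^*u$ are restrictions of $\bar u_2(x)-\bar u_2(x+\pi)=-\int_x^{x+\pi}\bar u_2'$. Consequently, uniformly in $q\in[1,\infty]$,
\begin{equation}\label{Estar}
\|E^*u\|_{L^q}\le C\|u\|_{L^q},\qquad \|E^*u\|_{L^\infty}+\|E^*u\|_{W^{1,q}}\le C\|\nabla u\|_{L^q}.
\end{equation}

The six normalised shear flows with profiles $\cos2x_1$, $\sin2x_1$, $\cos4x_1$, $\sin4x_1$, $\cos6x_1$, $\sin6x_1$ are orthogonal to the range of $E$. Their eigenvalues are $4,4,16,16,36,36$. Denote the coefficients of $u\in H$ along them, in this order, by $\omega$, $\gamma$, $\re\zeta$, $\im\zeta$, $\re\xi$, $\im\xi$. Put also
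\[
\psi=E^*u,\qquad y=\tfrac12(\omega-\re\xi).
\]
The same quantities for a second field $\tilde u$ carry a tilde. We define $B_1(u,\tilde u)$ as the element of the span of these six modes and the range of $E$ whose coordinates are
\begin{equation}\label{B1}
\begin{aligned}
\omega:&\quad 16\re(\bar\zeta\tilde\zeta)+36\re(\bar\xi\tilde\xi),\\
\zeta:&\quad -16\,\tilde\omega\,\zeta-ihy\,\tilde\zeta,\\
\xi:&\quad -36\,\tilde\omega\,\xi-i(\im\xi)\,\tilde\xi,\\
\gamma:&\quad \ps{\psi}{\tilde\psi},\\
\psi:&\quad -\tilde\gamma\,\psi+\big(\omega\mathcal K_0+(\re\zeta)\mathcal K_1+(\im\zeta)\mathcal K_2+y\mathcal K_3\big)\tilde\psi .
\end{aligned}
\end{equation}
Let $f_1$ be the shear flow whose only nonzero coordinates are $\omega=56$ and $\gamma=4(\kappa^2+1)$. It has the form $(0,a_1\cos2x_1+a_2\sin2x_1)$.

\begin{Prop}\label{PropExample}
The map $B_1$ is admissible. Equation (\ref{pde}) with $B=B_0+B_1$ and $f=f_1$ has two solutions $u^\pm$, consisting of shear flows and bounded in $H$ on all of $\R$, such that
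\[
u^+(t)-u^-(t)=2r(t)Eg_{k(t)},\qquad k(t)=\tfrac12\log(1+e^{2t}).
\]
Here $r>0$, and $r'/r+k^2$ is bounded on $\R$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{PropExample}]
Pair (\ref{B1}) with $\tilde u$. The first line cancels the first terms of the second and third lines. The fourth line cancels the first term of the fifth. Each remaining term is a skew-symmetric operator applied to a coordinate of $\tilde u$, and contributes zero. Thus $\ps{B_1(u,\tilde u)}{\tilde u}=0$.

Each scalar coordinate of a field $u$ is bounded both by $C\|u\|_{L^1}$ and by $C\|\nabla u\|_{L^1}$. The estimate in (\ref{adm}) now follows term by term from (\ref{Estar}), Lemma~\ref{LemPacket} and H\"older's inequality on the bounded interval $J$. So $B_1$ is admissible.

Consider $u$ in the span of the six modes and $E(C_c^\infty(J;\CC^2))$. Since $B_0(u,u)=0$, equation (\ref{pde}) becomes
\begin{align*}
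\omega'&=56-4\omega-16|\zeta|^2-36|\xi|^2,\\
\zeta'&=16(\omega-1)\zeta+ihy\zeta,\\
\xi'&=36(\omega-1)\xi+i(\im\xi)\xi,\\
\gamma'&=4(\kappa^2+1-\gamma)-\|\psi\|^2,\\
\psi'&=\gamma\psi-\big(\mathcal D+\omega\mathcal K_0+(\re\zeta)\mathcal K_1+(\im\zeta)\mathcal K_2+y\mathcal K_3\big)\psi .
\end{align*}
The first three equations form the clock. They are solved by
\[
\omega=1,\qquad \xi(t)=-\tanh t+\frac{i}{\cosh t},\qquad \zeta(t)=e^{ihk(t)},
\]
for which $|\zeta|=|\xi|=1$ and $y=(1+\tanh t)/2=k'$. In the last two equations put $\psi=\pm r(t)g_{k(t)}$ and $\gamma=\kappa^2+1-\sigma(t)$. By (\ref{packet}), for either sign they reduce to
\begin{equation}\label{ode}
r'=(1-\sigma-k^2)r,\qquad \sigma'=-4\sigma+r^2 .
\end{equation}

It remains to find a solution of (\ref{ode}) with $r>0$ that is bounded on $\R$. Adjoin the variable $q=e^{2t}$, so that $q'=2q$ and $k=\frac12\log(1+q)$. The resulting autonomous system for $(r,q,\sigma)$ has an equilibrium at the origin, with linearisation $\operatorname{diag}(1,2,-4)$. Its local unstable manifold is a graph over a neighbourhood of the origin in the $(r,q)$-plane. It therefore contains a point with $r>0$ and $q>0$. The orbit of this point, with time normalised so that $q=e^{2t}$, solves (\ref{ode}) and tends to zero as $t\to-\infty$. The sign of $r$ is preserved. Moreover
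\[
\frac12\frac{d}{dt}\big(r^2+(\sigma-2)^2\big)=-(1+k^2)r^2-4\sigma(\sigma-2),
\]
which is negative outside a fixed bounded subset of the $(r,\sigma)$-plane. Hence $r$ and $\sigma$ exist and stay bounded for all later times as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $\mu>0$ with $\mu|B_1|\le b_0$, and take $B=B_0+\mu B_1$ and $f=f_1/\mu$. Since $B_0$ vanishes on shear flows, the fields $u^\pm/\mu$ solve (\ref{pde}). They are bounded on $\R$, so they lie in $\At$. Their difference is $w=(2r/\mu)Eg_k$.

(a) For $t\ge0$ we have $t\le k(t)\le t+e^{-2t}$, so $k^2=t^2+O(1)$. The first formula follows from Proposition~\ref{PropExample}. The second follows from $\|\nabla Eg_k\|^2=\|g_k'\|^2=k^2+\kappa^2$.

(b) Let $v\in P_nH$ have norm one. One integration by parts and (\ref{Estar}) give, for $k>0$,
\[
|\ps{Eg_k}{v}|\le h^{-1/2}\Big|\int_Je^{ikx}\,\chi\cdot\overline{E^*v}\,dx\Big|\le\frac{C\|\nabla v\|}{k}\le\frac{C\sqrt{\lambda_n}}{k}.
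\]
Thus $\|P_nw(t)\|\le C_2\sqrt{\lambda_n}\,\|w(t)\|/t$ for all $t>0$, with $C_2$ independent of $n$. Letting $t\to\infty$ shows that $\At$ lies on no Lipschitz graph over $P_nH$.

Now suppose that every point of $\At$ is within $\eta$ of the graph of a $1$-Lipschitz map. Then $\|Q_nw(t)\|\le\|P_nw(t)\|+4\eta$ for all $t$. At $t=2C_2\sqrt{\lambda_n}$ we have $\|P_nw\|\le\|w\|/2$. By (a), and since $\lambda_n\ge1$,
\[
\eta\ge\frac{\sqrt3-1}{8}\,\big\|w\big(2C_2\sqrt{\lambda_n}\big)\big\|\ge\exp(-C\lambda_n^{3/2}).
\]

(c) We use Le Cam's two-point method. For large $N$ choose $T=T_N\ge0$ with $\|w(T+t)\|=N^{-1/2}$, and let $\theta^\pm=u^\pm(T)/\mu\in\At$. By (a) we have $T\sim(\frac32\log N)^{1/3}$ as $N\to\infty$. Hence, for large $N$,
\[
\|\theta^+-\theta^-\|=\|w(T)\|\ge N^{-1/2}e^{t(T^2-C)}\ge2d_N,\qquad d_N=N^{-1/2}\exp\big(t(\log N)^{2/3}\big).
\]
The Kullback--Leibler divergence between $P_{\theta^+}$ and $P_{\theta^-}$ equals
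\[
\frac{N\|w(T+t)\|^2}{2|\Omega|}=\frac{1}{8\pi^2}.
\]
By Pinsker's inequality, their total variation distance is less than $1/2$. The events $\mathcal E^\pm=\{\|\tilde\theta_N-\theta^\pm\|<d_N\}$ are disjoint, so $P_{\theta^+}(\mathcal E^+)+P_{\theta^-}(\mathcal E^-)\le3/2$. One of these two probabilities is at most $3/4$, which proves the claim.
\end{proof}

\section{Background material}\label{SecBackground}

The results of this section are classical for $B=B_0$. We recall the estimates behind them to make clear that only (\ref{adm}) is used.

\subsection{Solutions and the global attractor}

We have $D(A)=H^2\cap V$ and $\|A^{1/2}u\|=\|\nabla u\|$. Take $(p,q,r)$ in (\ref{adm}) to be $(4,2,4)$, $(\infty,2,2)$ and $(4,4,2)$ in turn. The inequalities of Ladyzhenskaya and Agmon give
\begin{align}
|\ps{B(u,v)}{w}|&\le C\|u\|^{1/2}\|\nabla u\|^{1/2}\|\nabla v\|\,\|w\|^{1/2}\|\nabla w\|^{1/2},\label{b1}\\
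\|B(u,v)\|&\le C\|u\|^{1/2}\|Au\|^{1/2}\|\nabla v\|,\label{b2}\\
\|B(u,v)\|&\le C\|u\|^{1/2}\|\nabla u\|^{1/2}\|\nabla v\|^{1/2}\|Av\|^{1/2}.\label{b3}
\end{align}
In particular, $B$ extends continuously to a map $V\times V\to V'$. The following result is in Chapter~III, Sections~2 and~3, of \cite{T97}, where abstract bilinear terms with these bounds and with $\ps{B(u,v)}{v}=0$ are covered.

\begin{Prop}\label{PropAttractor}
Let $B$ be admissible and $f\in H$. For each $\theta\in H$, equation (\ref{pde}) has a unique solution $u_\theta\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$, and $\theta\mapsto u_\theta(t)$ is continuous in $H$. This semigroup has a compact global attractor $\At$, which is bounded in $V$ in terms of $\Omega$, $\|f\|$ and $|B|$. A point belongs to $\At$ if and only if it lies on a solution that is defined and bounded in $H$ on all of $\R$.
\end{Prop}

The bound in $V$ comes from the uniform Gronwall lemma and the two inequalities
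\[
\frac{d}{dt}\|u\|^2+\|\nabla u\|^2\le\frac{\|f\|^2}{\lambda_1},\qquad \frac{d}{dt}\|\nabla u\|^2\le C\|f\|^2+C\|u\|^2\|\nabla u\|^4,
\]
which follow from the energy identity and from (\ref{b2}), respectively.

\subsection{Analyticity in time}

We extend $A$ linearly and $B$ bilinearly to the complexified spaces. The bounds (\ref{b1})--(\ref{b3}) persist with larger constants. The argument below is that of Foias and Temam \cite{FT79}.

\begin{Prop}\label{PropAnalytic}
There are $\delta\in(0,1]$ and $C>0$, depending only on $\Omega$, $\|f\|$ and $|B|$, such that every solution $u:\R\to\At$ extends to a $D(A)$-valued holomorphic solution of (\ref{pde}) on $\{|\im z|<2\delta\}$, with $\|Au(z)\|\le C$. In particular, $\At$ is bounded in $L^\infty$. The difference of two such solutions satisfies (\ref{diff}).
\end{Prop}

\begin{proof}[Proof of Proposition \ref{PropAnalytic}]
Fix $t_0\in\R$. Let $u_n$ solve the Galerkin system $u_n'+Au_n+P_nB(u_n,u_n)=P_nf$ in complex time, with $u_n(t_0)=P_nu(t_0)$. On a ray $t_0+\rho e^{i\alpha}$ with $|\alpha|<\pi/4$, the bound (\ref{b2}) and Poincar\'e's inequality give
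\[
\frac12\frac{d}{d\rho}\|\nabla u_n\|^2+\frac{1}{\sqrt2}\|Au_n\|^2\le\|f\|\,\|Au_n\|+C\|\nabla u_n\|^{3/2}\|Au_n\|^{3/2}.
\]
By Young's inequality, $\frac{d}{d\rho}\|\nabla u_n\|^2\le C(1+\|\nabla u_n\|^6)$. Since $\At$ is bounded in $V$, there is $\rho_0>0$, independent of $n$, $t_0$ and $u$, such that the $u_n$ are holomorphic and uniformly bounded in $V$ on the sector $0<\rho<\rho_0$, $|\alpha|<\pi/4$.

The closed disc $|z-t_0-\rho_0/2|\le\rho_0/4$ lies inside this sector. On it, Cauchy's estimate bounds $\|u_n'\|$ uniformly. The equation and (\ref{b2}) then give $\|Au_n\|\le C+C\|Au_n\|^{1/2}$, so $\|Au_n\|\le C$. The Galerkin solutions converge to $u$ at real times. By Vitali's theorem they converge in $H$ on the open disc to a holomorphic extension of $u$. This extension is bounded in $D(A)$, and hence holomorphic with values in $D(A)$.

As $t_0$ varies, the open discs cover $\{|\im z|<\rho_0/4\}$. By the identity theorem, the extensions agree on overlaps and solve (\ref{pde}). We take $\delta=\min(1,\rho_0/8)$. Boundedness of $\At$ in $L^\infty$ follows from the embedding $H^2\subset L^\infty$.

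Finally, the difference $w=u-v$ of two such solutions is uniformly bounded and solves $w'+Aw=F$ with $F=-B(u,w)-B(w,v)$. Applying (\ref{b2}) to the first term and (\ref{b3}) to the second gives $\|F\|\le C\|A^{1/2}w\|$. This is (\ref{diff}).
\end{proof}

\end{document}
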